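\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Gt}{\widetilde{\Gamma}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GV}{\mathrm{GV}}

\begin{document}

\title{The classification of simple flops of terminal threefold orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a threefold with terminal quotient singularities, and let $C$ be an irreducible flopping curve which meets the singular locus. We classify the germ of $Y$ along $C$ up to analytic isomorphism. There are three countable families, given by explicit equations, and the list has no repetitions. In particular these flops, unlike smooth ones, have no moduli. For a flopping curve with any number of components, we determine all possible general elephants and all possible singularities of $Y$. The proofs describe the index one cover by an arc in the root space of an ADE root system.
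\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a \emph{terminal orbifold}, namely a complex threefold whose singular points are all of the form
\[
\tfrac{1}{d}(c,-c,1),\qquad \gcd(c,d)=1 .
\]
These are exactly the terminal quotient singularities, and every terminal threefold singularity deforms to a collection of them \cite[\S\S5--6]{YPG}. A \emph{flopping contraction} is a projective bimeromorphic morphism
\[
\pi:Y\to X
\]
onto a normal germ $(X,0)$, whose exceptional set $C=\pi^{-1}(0)$ is a curve, and such that $K_Y$ has degree zero on each component of $C$. It is \emph{simple} if $C$ is irreducible. We work throughout with analytic germs along $C$.

Simple flops are well understood when $Y$ is smooth. After work of Laufer, Reid and Pinkham \cite{Laufer,Pagoda,Pinkham}, Katz and Morrison showed that their general hyperplane sections fall into six types \cite{KM}. Brown and Wemyss have recently classified them up to isomorphism \cite{BW}. The minimal model program, however, produces singular threefolds. Flips of terminal threefolds were classified by Koll\'ar and Mori \cite{KoMo}. Flops of terminal threefolds exist \cite{Flops}, and Chen has factored them into simpler maps \cite{Chen}, but to our knowledge there has been no list of the flops which pass through quotient singularities. In this paper we give that list. Together with \cite{BW}, it completes the classification of simple flops of terminal orbifolds. We do not treat the case where $Y$ has terminal points which are not quotient singularities.

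Our method is to view the index one cover of $Y$ as a family of partially resolved Du Val surfaces. Following \cite{Pinkham,KM}, such a family is described by an arc in a complexified root space. The covering group puts strong restrictions on the central fiber, the monodromy of the arc forces the equation to factor, and the orders of the roots along the arc give invariants of the resulting normal forms. We outline the argument in \S\ref{subsec:overview}.

\subsection{The main result}

We write $\{F=0\}/\frac1r(w_1,w_2,w_3,w_4)$ for the quotient of a hypersurface germ in $\C^4$ by the cyclic group of order $r$, acting on the coordinates $x,y,z,t$ with the given weights.

\begin{thm}\label{thm:main}
Let $\pi:Y\to X$ be a simple flopping contraction of a terminal orbifold, and suppose that $Y$ is singular at some point of $C$. Then $X$ is isomorphic to exactly one of the germs
\begin{align}
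&\bigl\{xy=z^2-t^{2rn}\bigr\}\big/\tfrac1r(b,-b,0,1),\tag{I}\\
&\bigl\{x^2-y^2=(z-t^{4k-2})(z^2-t^{8n})\bigr\}\big/\tfrac14(1,3,2,1),\tag{II}\\
&\bigl\{x^2-ty^2=(z-t^{3k-1})(z^2-t^{6n+1})\bigr\}\big/\tfrac13(0,1,2,1),\tag{III}
\end{align}
where
\[
n\ge1,\qquad 1\le k\le 2n+1,\qquad r\ge2,\qquad 1\le b\le r/2,\qquad \gcd(b,r)=1 .
\]
Every germ on this list occurs, and it determines $\pi$ up to isomorphism. The threefold $Y$ has exactly two singular points on $C$. In \textup{(I)} both are $\frac1r(b,-b,1)$, in \textup{(II)} they are $\frac12(1,1,1)$ and $\frac14(1,3,1)$, and in \textup{(III)} both are $\frac13(1,2,1)$.
\end{thm}

Our second theorem is an orbifold analog of the Katz--Morrison theorem, and it allows $C$ to be reducible. We need some notation.

The germ $X$ is terminal and $K_Y=\pi^*K_X$ \cite{Flops}. Let $r$ be the index of $X$. If $r=1$ then $Y$ is Gorenstein, hence smooth, so we assume $r>1$. Let $\Xt\to X$ be the index one cover. Its group $G$ is cyclic of order $r$ and acts freely outside the origin. We fix the generator $g\in G$ which multiplies a generator of $\omega_{\Xt}$ by $\zeta=e^{2\pi i/r}$. A function $\phi$ has \emph{weight} $w$ if $g^*\phi=\zeta^w\phi$.

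Let $\Yt$ be the normalization of $Y\times_X\Xt$. Locally over $Y$ it is a disjoint union of index one covers, so it is smooth. Thus $\Yt\to\Xt$ is a $G$-equivariant small resolution, and we denote its exceptional curve by $\Ct$.

An \emph{elephant} is a divisor $S\in|-K_X|$. Its preimage is a surface $\St=\{\phi=0\}\subset\Xt$, where $\phi$ has weight $1$. For general $S$, both $S$ and $\St$ are Du Val. Let $\Delta$ be the Dynkin diagram of $\St$. The preimage $\Tt\subset\Yt$ of $\St$ is obtained from the minimal resolution by contracting the curves in a subset $J\subset\Delta$. The group $G$ acts on $\Delta$ and preserves $J$.

\begin{thm}\label{thm:elephant}
Let $\pi:Y\to X$ be a flopping contraction of a terminal orbifold with $r>1$. Then its general elephant, the number of components of $C$, and the indices of the singular points of $Y$ are given by a row of Table~\ref{tab:list}. Conversely, every row occurs, for every value of its parameters.
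\end{thm}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llllll}
$X$&$\Delta$&$S$&$J$&curves&indices\\ \hline
$cA/r$&$A_m$, $m\ge1$&$A_{r(m+1)-1}$&$\emptyset$&$m$&$r$ ($m+1$ times)\\
$cAx/4$&$A_{2m}$, $m\ge1$&$D_{2m+3}$&$\emptyset$&$m$&$4$, and $2$ ($m$ times)\\
$cAx/2$&$A_{2m-1}$, $m\ge2$&$D_{m+2}$&$\emptyset$&$m$&$2,2$\\ \hline
$cD/3$&$D_4$&$E_6$&$\emptyset$&$2$&$3,3$\\
&&&$3A_1$&$1$&$3,3$\\ \hline
$cD/2$&$D_m$, $m\ge4$&$D_{2m-2}$&$\emptyset$&$m-1$&$2$ ($m-1$ times)\\
&&&$2A_1$&$m-2$&$2$ ($m-1$ times)\\ \hline
$cE/2$&$E_6$&$E_7$&$\emptyset$&$4$&$2,2,2$\\
&&&inner $2A_1$&$3$&$2,2,2$\\
&&&outer $2A_1$&$3$&$2,2,2$\\
&&&$2A_2$&$2$&$2,2,2$\\ \hline
\end{tabular}
\medskip
\caption{The flops of index $r>1$. The generator $g$ acts trivially on $\Delta$ in the first row and nontrivially in the others. In types $D$ and $E$, the set $J$ is any union of nontrivial orbits.}\label{tab:list}
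\end{table}

\subsection{Applications}

\subsubsection{Singular points on flopping curves}
In a neighborhood of $C$, any one component can be contracted by itself. To see this, apply the base point free theorem to a sum of discs transverse to the other components. Theorem~\ref{thm:main} therefore applies to each component.

\begin{cor}
An irreducible flopping curve on a terminal orbifold contains either no singular point or exactly two. In the second case the two points are isomorphic, or else they are $\frac12(1,1,1)$ and $\frac14(1,3,1)$.
\end{cor}

\subsubsection{Moduli}
Smooth simple flops of length at least three have continuous moduli \cite{BW}. By Theorem~\ref{thm:main}, simple flops through quotient points have none. The covers on our list are of familiar kinds. Those in (I) are Reid's pagodas \cite{Pagoda}, and their quotients are well known. Those in (II) are among the $cA_2$ singularities of \cite{Katz}. Those in (III) are flops of length two, and for $k=2n+1$ they are Laufer's examples \cite{Laufer}. The content of the theorem is the determination of which smooth flops, and which group actions on them, occur.

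\subsubsection{Gopakumar--Vafa invariants}
Let $\GV_\beta$ be the genus zero Gopakumar--Vafa invariants of $\Yt$. In \S\ref{subsec:existence} we find that the nonzero ones are
\begin{equation}\label{eq:GV}
\begin{array}{lll}
\text{(I)}&\GV_{\Ct}=rn,&\\[2pt]
\text{(II)}&\GV_{\Ct_1}=\GV_{\Ct_2}=\min(4k-2,4n),&\GV_{\Ct_1+\Ct_2}=4n,\\[2pt]
\text{(III)}&\GV_{\Ct}=\min(6k,6n+3),&\GV_{2\Ct}=3n,
\end{array}
\end{equation}
where $\Ct=\Ct_1\cup\Ct_2$ in (II). Within family (II) or (III), they determine the flop exactly when $k\le n$. That such invariants need not determine a smooth flop was discovered in \cite{BWGV}.

\section{Proof of Theorem~\ref{thm:elephant}}

\subsection{Overview}\label{subsec:overview}

We collect the results that we quote in \S\S\ref{subsec:terminal}--\ref{subsec:arcs}. In Lemma~\ref{lem:free} we show that $G$ permutes the singular points of $\Tt$ freely, and from this we derive Table~\ref{tab:list}. In Proposition~\ref{prop:rows exist} we realize each row by an equivariant arc. Only three entries of the table have an irreducible exceptional curve. We find their normal forms in \S\ref{sec:main}.

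\subsection{Terminal points}\label{subsec:terminal}

We use Mori's classification in the following form \cite{Mori}, \cite[(6.1), (6.4)]{YPG}. A terminal point of index $r>1$ with singular index one cover has one of the six types in Table~\ref{tab:list}. For a general elephant, $\St\to S$ is the map $\C^2/\Gt\to\C^2/\Gamma$, where $\Gt\subset\Gamma\subset SU(2)$ are groups of the listed types and $\Gamma/\Gt=G$. In four of the six types we need the equation of $\Xt$:
\begin{equation}\label{eq:Mori}
\begin{array}{llll}
cA/r:&xy=p(z,t),&\frac1r(b,-b,0,1),&p\text{ invariant},\\[2pt]
cAx/4:&x^2-y^2=p(z,t),&\frac14(1,3,2,1),&p\in\m^2\text{ of weight }2,\\[2pt]
cAx/2:&x^2-y^2=p(z,t),&\frac12(0,1,1,1),&p\in\m^4\text{ invariant},\\[2pt]
cD/3:&x^2=p(y,z,t),&\frac13(0,1,2,1),&p\in\m^3\text{ invariant}.
\end{array}
\end{equation}
In the last case the cubic part of $p$ is $z^3+c(y,t)$ with $c\ne0$. Conversely, if a hypersurface of one of these forms has an isolated singularity and the action is free outside the origin, then the quotient is terminal \cite[Theorem~6.5]{KSB}.

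By the McKay correspondence, $G$ acts on $\Delta$ through its conjugation action on the irreducible representations of $\Gt$. This action is trivial if and only if $\Gamma$ has $r$ times as many irreducible representations as $\Gt$. That happens only in type $cA/r$.

We also use the following description of small resolutions in type $A$ \cite{Katz}, \cite[\S2.2]{Etc}.

\begin{itemize}
\item[(A)] An isolated singularity $uv=p(z,t)$ has a small resolution if and only if all branches $p_1,\dots,p_d$ of $p$ are smooth. The small resolutions then correspond to the orderings of the branches: one takes the closure of the graph of the maps $[u:p_1\cdots p_i]$, $1\le i<d$. The exceptional curve is a chain of $d-1$ components. Interchanging $u$ and $v$ reverses the ordering.
\end{itemize}

\subsection{Arcs in the root space}\label{subsec:arcs}

Let $\Yt\to\Xt$ be a small resolution of an isolated Gorenstein threefold singularity. Let $\St=\{\phi=0\}$ be any Du Val section, not necessarily general or $G$-invariant. Let $\Delta$ be its diagram, $\h$ the complexified root space, and $W$ the Weyl group. The first three of the following facts are due to Brieskorn, Tyurina, Reid and Pinkham; see \cite[\S\S1--6]{KM} and \cite{Pinkham,Slodowy}.

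\begin{itemize}
\item[(R1)] The preimage $\Tt$ of $\St$ is obtained from the minimal resolution by contracting a subset $J\subset\Delta$. The \emph{length} of a component of $\Ct$, that is, its multiplicity in the scheme-theoretic fiber over $0$, is its coefficient in the highest root.

\item[(R2)] The semiuniversal deformations of $\Tt$ and $\St$ have bases $\h/W_J$ and $\h/W$, and blowing down induces the natural map between them. The singularities of the deformation of $\St$ over $\xi\in\h$ are given by the irreducible components of the root system $\{\alpha:\alpha(\xi)=0\}$. The family $\phi:\Yt\to\C$ is the pullback along an arc
\[
\nu:(\C,0)\to(\h/W_J,0)
\]
which is not contained in the discriminant. Lift $\nu$ to a Puiseux arc $\gamma$ in $\h$. The monodromy on the second homology of the smooth fiber is the element of $W$ by which $\gamma$ changes when $\phi$ goes once around $0$.

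\item[(R3)] For each component $J_i$ of $J$, let $P_i$ be a basic invariant of highest degree of $W_{J_i}$. The $P_i$ are part of a coordinate system on $\h/W_J$. If $J_i$ is a single root $\alpha$, then $P_i=\alpha^2$. An arc $\nu$ not contained in the discriminant defines a projective small resolution if and only if $\ord P_i(\nu)=1$ for all $i$.

\item[(R4)] Let $[\alpha]\in H_2(\Yt,\Z)$ be the class of a positive root $\alpha$. A general perturbation of $\nu$ replaces $\Ct$ by disjoint curves with normal bundle $\mathcal{O}(-1)^{\oplus2}$. The number of them in a class $\beta\neq0$ is
\[
\GV_\beta=\sum_{[\alpha]=\beta}\ord_\phi\alpha(\gamma).
\]
It is an invariant of $\Yt$, independent of $\phi$ \cite{BKL,NW}.
\end{itemize}

\subsection{The action on the central fiber}

We return to a flopping contraction of index $r>1$.

\begin{lem}\label{lem:free}
For any elephant such that $\St$ is Du Val, $G$ acts freely on the set of singular points of $\Tt$, that is, on the set of components of $J$.
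\end{lem}

\textsc{Proof:} Suppose that a subgroup of prime order $\ell$ fixes a singular point $P$ of $\Tt$. Since $Y$ is a terminal orbifold, $\Yt$ has coordinates $x_1,x_2,x_3$ at $P$ with weights $(w,-w,1)$ modulo $\ell$, where $w\not\equiv0$. The function $\phi$ has weight $1$ and defines a Du Val singularity at $P$, so its quadratic part is nonzero.

The monomials $x_1x_2$, $x_1x_3$, $x_2x_3$, $x_3^2$ have weights $0$, $1+w$, $1-w$, $2$, so none of them occurs in $\phi$. We may therefore assume that $x_1^2$ occurs. Then $2w\equiv1$, the prime $\ell$ is odd, and $x_2^2$ does not occur. By the equivariant splitting lemma we can write
\[
\phi=x_1^2+\psi(x_2,x_3),\qquad \psi\in\m^3 .
\]
After we double all weights, $x_2$, $x_3$ and $\psi$ have weights $-1$, $2$ and $2$.

Since the singularity is Du Val, $\psi$ has a nonzero cubic part. The monomials $x_2^3$, $x_2^2x_3$, $x_2x_3^2$, $x_3^3$ have weights $-3,0,3,6$. Hence $\ell=5$ and the cubic part is a multiple of $x_2^3$. The singularity is then of type $E$, so $\psi$ contains one of $x_3^4$, $x_2x_3^3$, $x_3^5$. These have weights $8,5,10$, none of which is $2$ modulo $5$. This is a contradiction.\qed

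\begin{prop}\label{prop:rows}
Every flopping contraction of a terminal orbifold with $r>1$ belongs to a row of Table~\ref{tab:list}.
\end{prop}

\textsc{Proof:} By Lemma~\ref{lem:free}, no node of $J$ is fixed by a nontrivial element of $G$. This gives the listed possibilities in types $D$ and $E$. It gives $J=\emptyset$ in types $cA/r$ and $cAx/4$, where $g$ and $g^2$ respectively act trivially on $\Delta$.

In type $cAx/2$, let $d$ be the multiplicity of $p$. By (A), the curve $\Ct$ has $d-1$ components. For general $\lambda$, the section $t=\lambda z$ is the preimage of an elephant and has type $A_{d-1}$. So for the general elephant $\Delta$ has at most $d-1$ nodes, and again $J=\emptyset$.

The components of $C$ are the orbits of $G$ on $\Delta\setminus J$. It remains to find the singular points of $Y$. Let $h\in G$ be nontrivial. Its fixed points on $\Yt$ lie on $\Ct$. By Lemma~\ref{lem:free}, they are the same as its fixed points on the minimal resolution of $\St$. These are isolated, because $h$ preserves the holomorphic symplectic form. So $h$ fixes exactly two points on each exceptional curve which it preserves. Those curves form a chain, and a chain of $j\ge1$ curves gives $j+1$ fixed points. The only other fixed point arises in type $cAx/4$, where $g^{\pm1}$ preserves no curve and fixes the intersection of the two middle ones. Passing to $G$-orbits gives the last column of the table.\qed

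\subsection{Equivariant arcs}

\begin{prop}\label{prop:rows exist}
Every row of Table~\ref{tab:list} occurs.
\end{prop}

\textsc{Proof:} Take the groups $\Gt\subset\Gamma$ of the given row. Let $\St=\C^2/\Gt$, let $\Tt$ be the partial resolution given by $J$, and choose a generator $g$ of $G=\Gamma/\Gt$. The reductive group $G\times\C^*$ acts on $\Tt$. By \cite{Rim}, the action extends to the semiuniversal deformation. Since $\C^*$ has positive weights on $\St$ and on the base $V=\h/W_J$, this action is algebraic, and it is linear on $V$ in suitable coordinates. Let $V_j$ be the eigenspace on which $g$ acts by $\zeta^j$.

The linear forms $dP_i(0)$ on $V$ are independent. The kernel of $dP_i(0)$ consists of the tangent vectors of those arcs whose total space is singular at the $i$-th singular point of $\Tt$. So $G$ permutes the lines $\C\,dP_i(0)$ in the same way as the components of $J$, that is, freely. Their span is therefore a free $\C[G]$-module, and each $dP_i(0)$ is nonzero on $V_1$.

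Choose general vectors $v_j\in V_j$ and put
\[
\nu(\phi)=\phi v_1+\phi^2v_2+\dots+\phi^rv_r .
\]
Then $\nu(\zeta\phi)=g\nu(\phi)$ and $\ord P_i(\nu)=1$. The arc is not contained in the discriminant, since $\nu(1)$ is a general point of $V$. By (R3) it defines a $G$-equivariant small resolution $\Yt\to\Xt$, on which $\phi$ has weight $1$.

A point of $\Yt$ with nontrivial stabilizer lies on $\phi=0$, and it is a smooth point of $\Tt$. The stabilizer acts on the tangent plane of $\Tt$ faithfully and with determinant one. It acts on the normal line faithfully. Hence $Y=\Yt/G$ is a terminal orbifold and $Y\to X=\Xt/G$ is a flopping contraction. By adjunction a generator of $\omega_{\Xt}$ has weight $1$. So $\Xt$ is the index one cover and $\St/G$ is an elephant.

We must check that the general elephant belongs to the row we started with. It belongs to some row by Proposition~\ref{prop:rows}. The index $r$, the set of components of $\Ct$, their lengths, and the action of $G$ on them do not depend on the elephant, and they determine the row and its parameter. Indeed, the largest length is $1$, $2$ or $3$ according as $\Delta$ has type $A$, $D$ or $E$. In types $A$ and $D$, the rows are then separated by $r$, by the number of components, and by whether $G$ permutes them trivially. In type $E$, the four rows have lengths
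\[
(1,1,2,2,2,3),\qquad(1,1,2,3),\qquad(2,2,2,3),\qquad(2,3).\qed
\]

Propositions~\ref{prop:rows} and~\ref{prop:rows exist} prove Theorem~\ref{thm:elephant}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Theorem~\ref{thm:elephant}, a simple flopping contraction with $r>1$ has type $cA/r$ with $\Delta=A_1$, type $cAx/4$ with $\Delta=A_2$, or type $cD/3$ with $J=3A_1$. We show that these give the families (I), (II) and (III) respectively.

\subsection{Factoring the equation}

We use an equivariant form of Arnold's reduction \cite{Arnold}.

\begin{lem}\label{lem:reduce}
Let $G$ act diagonally on the variables, and give the variables positive degrees. Let $F$ be an eigenfunction with an isolated critical point, let $F_0$ be its part of lowest degree, and let $\delta$ be the lowest degree in $F-F_0$. Suppose that a set of monomials spans the Jacobian algebra of $F_0$ in degrees $\ge\delta$. Then an equivariant change of coordinates takes $F$ to $F_0$ plus a finite linear combination of these monomials.
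\end{lem}

\textsc{Proof:} Suppose that $F$ contains a homogeneous term $\sum h_i\,\partial F_0/\partial x_i$ of degree $\ge\delta$. We may take $h_i$ to be homogeneous and of the same weight as $x_i$. The equivariant substitution $x_i\mapsto x_i-h_i$ removes the term and otherwise changes only terms of higher degree. So we can reach the required form up to a remainder $R$ of arbitrarily high order. By finite determinacy, the family obtained by scaling $R$ to zero is trivialized by a time-dependent vector field. The $G$-average of that vector field trivializes it equivariantly.\qed

\begin{prop}\label{prop:factor}
In type $cA/r$, the germ $X$ is on the list \textup{(I)}. In types $cAx/4$ and $cD/3$, the germ $\Xt$ is equivariantly isomorphic to
\[
x^2-y^2=(z-A)(z^2-B)\qquad\text{and}\qquad x^2-ty^2=(z-A)(z^2-B)
\]
respectively, with the weights in \eqref{eq:Mori}. Here $A\in t^2\C\{t^r\}$, and $B$ is $t^N$ times a unit of $\C\{t^r\}$, where $N=8n$ and $N=6n+1$ respectively, for some $n\ge1$.
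\end{prop}

\textsc{Proof:} \emph{Types $cA/r$ and $cAx/4$.} Write the equation in \eqref{eq:Mori} as $uv=p(z,t)$, where $(u,v)=(x,y)$ or $(x+y,x-y)$. The $z$-axis is fixed by a nontrivial element of $G$, so $p(z,0)\ne0$. Let $d=\ord p(z,0)$. The section $t=0$ is the preimage of an elephant and has type $A_{d-1}$. The element $g$, respectively $g^2$, acts trivially on its diagram, so Lemma~\ref{lem:free} gives $J=\emptyset$ for this section. Thus $\Ct$ has $d-1$ components, and $d=2$, respectively $d=3$. By (A), $p$ has $d$ branches, so
\[
p=(\text{invariant unit})\cdot\prod_{j=1}^d\bigl(z-\psi_j(t)\bigr).
\]
We absorb the unit into $x$ and $y$, and we order the branches so as to give $\Yt$.

In type $cA/r$, the element $g$ multiplies $u$ and $v$ by scalars. Since it lifts to $\Yt$, it preserves each branch, so $\psi_j\in\C\{t^r\}$. Translating $z$ and rescaling $z$ and $x$ by invariant units gives (I). Interchanging $x$ and $y$ replaces $b$ by $-b$.

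In type $cAx/4$, the element $g$ interchanges $u$ and $v$ up to scalars, so it reverses the order of the branches:
\[
\psi_2(it)=-\psi_2(t),\qquad \psi_1(it)=-\psi_3(t),\qquad\psi_3(it)=-\psi_1(t).
\]
Hence $\psi_2$ and $\psi_1+\psi_3$ have weight $2$. The difference $\psi_1-\psi_3$ is invariant and nonzero, of order $4n$ say. Translating $z$ by $\frac12(\psi_1+\psi_3)$ gives the stated form.

\smallskip
\emph{Type $cD/3$.} Use the standard coordinates $e_1,\dots,e_4$ on $\h$. The roots in $J$ and the highest root are
\[
\alpha_1=e_1-e_2,\qquad\alpha_2=e_3-e_4,\qquad\alpha_3=e_3+e_4,\qquad\theta=e_1+e_2 ,
\]
and $\alpha_1^2,\alpha_2^2,\alpha_3^2,\theta$ are coordinates on $\h/W_J$. By (R3), the arc lifts to $\h$ on the double cover $\phi=s^2$, and
\begin{equation}\label{eq:parity}
\text{each $\alpha_i(\gamma)$ is odd in $s$ and of order one, while $\theta(\gamma)$ is even.}
\end{equation}
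In particular, the monodromy is an involution different from $-1$. Moreover $\gamma=s\xi+O(s^2)$, where $\xi\ne0$ and $\theta(\xi)=0$.

We first determine the plane cubic curve defined by the cubic part of $p$, which is an analytic invariant of $\Xt$. The semiuniversal deformation of $D_4$ is
\[
x^2=y^3+z^3+Q_2\,yz+Q_4\,y+Q_4'\,z+Q_6,
\]
where the coefficients are $W$-invariants of the indicated degrees. Substituting $\gamma$ shows that the cubic curve is
\[
y^3+z^3+Q_2(\xi)\phi yz+Q_4(\xi)\phi^2y+Q_4'(\xi)\phi^2z+Q_6(\xi)\phi^3=0 .
\]
It is smooth along $\phi=0$, and its affine part is the branch curve of the surface over $\xi$. By (R2) it is singular, because $\theta(\xi)=0$, and it has no triple point, because $\xi\ne0$. Therefore the binary form $c(y,t)$ of \S\ref{subsec:terminal} has a double root and is not a cube. A linear change of $y$ and $t$, which is equivariant, gives $c=ty^2$.

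The Jacobian ideal of $z^3+ty^2$ is $(y^2,ty,z^2)$. So Lemma~\ref{lem:reduce}, applied to $p$, brings the equation to the form
\begin{equation}\label{eq:q}
x^2-ty^2=q(z,t),\qquad q=z^3+a_1(t)z+a_0(t)\in z^3+\m^4 .
\end{equation}

To factor $q$, we change to the function $\phi=t-z$. Apply Weierstrass preparation in $t$ to $q(t-\phi,t)$, and absorb the unit into $x$ and $y$. The family becomes
\begin{equation}\label{eq:D4}
x^2-ty^2=(t-e_1^2)(t-e_2^2)(t-e_3^2),
\end{equation}
where the $e_j^2$ are Puiseux series in $\phi$ with leading term $\phi$. This is the standard $D_4$ family \cite{KM}, pulled back along the arc $(e_1,e_2,e_3,0)$. The curve $\Ct$ is irreducible of length two. By (R1), $J=3A_1$ for this section as well, so the monodromy is again an involution different from $-1$.

If $q$ were irreducible, the monodromy would permute the $e_j^2$ cyclically, and its order would be divisible by three. If $q$ had three linear factors, each $e_j^2$ would be a power series of order one in $\phi$. The monodromy would then send $(e_1,e_2,e_3,0)$ to its negative. As this vector lies on no root hyperplane, the monodromy would be $-1$. Hence $q$ is the product of a linear and an irreducible quadratic polynomial in $\C\{t\}[z]$.

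By unique factorization, both factors are eigenfunctions. Completing the square gives $q=(z-A)(z^2-B)$, where $A$ has weight $2$ and $B$ has weight $1$. The order $N$ of $B$ is odd by irreducibility, so $N\equiv1\pmod 6$. Finally $N\ne1$, since $q\in\m^3$.\qed

\subsection{The normal forms}\label{subsec:normal}

We now treat types $cAx/4$ and $cD/3$ together. Suppose first that $A\ne0$. Write $A=t^MA_0$ and $B=t^NB_0$, where $A_0$ and $B_0$ are units of $\C\{t^r\}$. For some $k\ge1$,
\[
(M,N)=(4k-2,\,8n)\qquad\text{or}\qquad(M,N)=(3k-1,\,6n+1).
\]
In both cases $2M\ne N$. We can therefore find units $u_1,u_2\in\C\{t^r\}$ with
\[
u_1^{2M-N}=A_0^2/B_0,\qquad u_2=A_0u_1^{-M}.
\]
In the coordinates $t'=u_1t$ and $z'=z/u_2$ we have
\[
(z-A)(z^2-B)=u_2^3\,(z'-t'^M)(z'^2-t'^N).
\]
Rescaling $x$ and $y$ by invariant units gives the equation (II) or (III). If $A=0$, rescaling $x$, $y$ and $z$ gives the equation $F_0=0$, where
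\[
F_0=x^2-y^2-z(z^2-t^N)\qquad\text{or}\qquad F_0=x^2-ty^2-z(z^2-t^N).
\]

It remains to bound $k$. Put $\deg t=1$ and $\deg z=N/2$, and choose the degrees of $x$ and $y$ so that $F_0$ is homogeneous of degree $3N/2$. The equation (II) or (III) is
\begin{equation}\label{eq:F}
F=F_0+t^M(z^2-t^N),
\end{equation}
and the second term has degree $M+N$. The Jacobian algebra of $F_0$ has the basis
\begin{equation}\label{eq:basis}
\begin{array}{llll}
\text{(II)}&t^j\ \ (j\le 2N-2),&zt^j\ \ (j\le N-2),&\\[2pt]
\text{(III)}&t^j\ \ (j\le 2N-1),&zt^j\ \ (j\le N-1),&y,\ \ yz .
\end{array}
\end{equation}
Let $L=2N-2$ in case (II) and $L=2N-1$ in case (III). In degrees greater than $3N/2$, the only basis elements are the powers $t^j$ with $j\le L$.

If $k\ge2n+1$, then $M>N$ and $M+N>L$. By Lemma~\ref{lem:reduce}, $F$ is equivariantly equivalent to $F_0$. Thus the case $A=0$ and all the cases $k\ge2n+1$ give one and the same germ. This proves that $X$ is on the list.

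\subsection{Existence and curve counts}\label{subsec:existence}

We construct an equivariant small resolution $\Yt$ of each listed hypersurface, and we compute its invariants by (R4).

In case (I), either ordering of the branches $z=\pm t^{rn}$ is equivariant. The only positive root takes the value $\pm2t^{rn}$ on the arc. The blowup of the ideal $(x,z-t^{rn})$ has two charts, with coordinates
\[
\bigl(x/(z-t^{rn}),\,y,\,t\bigr)\qquad\text{and}\qquad\bigl(x,\,(z-t^{rn})/x,\,t\bigr).
\]
Both have weights $(b,-b,1)$.

In case (II), order the branches as $z=t^{4n}$, $z=t^{M}$, $z=-t^{4n}$. The element $g$ reverses this order and interchanges $x+y$ and $x-y$ up to scalars. So it lifts to $\Yt$, where it interchanges the two exceptional curves. The three positive roots take the values $t^{4n}-t^M$, $t^M+t^{4n}$ and $2t^{4n}$.

In case (III), use the family \eqref{eq:D4} with $\phi=t-z$. We count on the double cover $\phi=s^2$, where a simple zero of a root contributes $\frac12$, as in \cite{BG}. On the two branches of $q$ put $t=e^2$, so that $\phi=e^2-e^N$ and $\phi=e^2-e^{2M}$ respectively. Solving for $e$ gives the arc
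\begin{align*}
e_1(s)&=s+\tfrac12s^{N-1}+\cdots,&e_2(s)&=e_1(-s),\\
e_3(s)&=s+\tfrac12s^{2M-1}+\cdots,&e_4(s)&=0,
\end{align*}
where $e_3$ is odd. This arc satisfies \eqref{eq:parity}. The highest root $\theta$ has order $N-1$ in $s$. The positive roots with coefficient one at the central node are $e_i\pm e_3$ and $e_i\pm e_4$ for $i=1,2$. Two of them, $e_1-e_3$ and $e_2+e_3$, have order $\min(N,2M)-1$. The other six have order one.

In particular no root vanishes identically. By (R3) we obtain a projective small resolution with an irreducible exceptional curve, and by (R4)
\[
\GV_{\Ct}=\min(N,2M)+2,\qquad\GV_{2\Ct}=\tfrac12(N-1).
\]
The class group of $\Xt$ has rank one, so $\Xt$ has at most two projective small resolutions. Since $G$ has order three, it lifts to each of them. We have now verified \eqref{eq:GV}.

In all three cases the singularity of $\Xt$ is isolated and $G$ acts freely outside the origin, so $X$ is terminal by \S\ref{subsec:terminal}. The morphism $Y=\Yt/G\to X$ is small and has an irreducible exceptional curve. Hence $Y$ is terminal with quotient singularities, and $Y\to X$ is a simple flopping contraction. The singular points of $Y$ are given by the charts above in case (I). In cases (II) and (III) they are given by Table~\ref{tab:list}, since there is only one terminal quotient singularity of each of the indices $2$, $3$ and $4$.

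\subsection{Uniqueness}

We first show that $X$ determines $\pi$. Since $Y$ is $\Q$-factorial and $C$ is irreducible, $\operatorname{Cl}(X)\otimes\Q$ is one-dimensional. The morphism $\pi$ is determined by its ample ray in this line. Consider the involution $z\mapsto-z$ in case (I), and $x\mapsto-x$ in cases (II) and (III). It commutes with $G$. It acts on $\operatorname{Cl}(\Xt)$ by $-1$, because its quotient is smooth. So it interchanges the two rays, and the two possible morphisms $\pi$ are isomorphic.

Next we show that the list has no repetitions. The three families have different Mori types. An isomorphism of germs $X$ lifts to an isomorphism of the covers $\Xt$ commuting with $g$. In case (I), the weights on the Zariski tangent space of $\Xt$ determine $\pm b$, and \eqref{eq:GV} determines $n$.

In cases (II) and (III), the invariants \eqref{eq:GV} determine $n$. They also determine whether $k\le n$, and if so they determine $k$. Suppose then that $k>n$, which means $2M>N$. Now $F_0$ is the part of lowest degree of \eqref{eq:F}. The Jacobian algebra of $F$ is filtered by degree, and its associated graded algebra is the Jacobian algebra of $F_0$ \cite{Arnold}. If $E$ is the Euler vector field of the grading, then
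\[
EF-\tfrac{3N}{2}F=\bigl(M-\tfrac N2\bigr)\,t^M(z^2-t^N).
\]
So in the Jacobian algebra of $F$, the ideal $(F)$ is generated by $t^M(z^2-t^N)$. Since $3z^2=t^N$ in the graded algebra, this element has leading term $-\frac23t^{M+N}$. By \eqref{eq:basis}, its multiples by powers of $t$ span the whole part of the filtration of degree $\ge M+N$. The Milnor and Tjurina numbers of $\Xt$ therefore satisfy
\begin{equation}\label{eq:tau}
\mu-\tau=\dim(F)=\max(0,\,L-M-N+1).
\end{equation}
For $n<k\le2n$, this is $8n-4k+1$ in case (II) and $6n-3k+2$ in case (III). These numbers are positive and distinct. For $k=2n+1$ it is zero. Hence $\Xt$ determines $k$, and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{The $cAx/4$ case: $n=1$}

We illustrate the theorems with the first three members of family (II). Put
\[
u=x+y,\qquad v=x-y,\qquad p_\pm=z\mp t^4,\qquad p_0=z-t^{4k-2}.
\]
Then $\Xt$ is the hypersurface $uv=p_+p_0p_-$, and
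\[
g^*(u,v,p_+,p_0,p_-,t)=(iv,iu,-p_-,-p_0,-p_+,it).
\]
The resolution $\Yt$ is the closure of the graph of $\bigl([u:p_+],[v:p_-]\bigr)$. It is covered by three charts.

The middle chart has coordinates $a=u/p_+$, $a'=v/p_-$ and $t$, with $aa'=p_0$. Here
\[
g^*(a,a',t)=(-ia',-ia,it).
\]
The functions $a-a'$, $a+a'$, $t$ have weights $1,3,1$, so the origin gives the point $\frac14(1,3,1)$ of $Y$. The outer charts have coordinates $(1/a,u,t)$ and $(1/a',v,t)$. They are interchanged by $g$, and $g^2$ acts on each by $-1$. Their origins give the point $\frac12(1,1,1)$.

By \eqref{eq:GV}, the invariants $(\GV_{\Ct_1},\GV_{\Ct_2},\GV_{\Ct_1+\Ct_2})$ are $(2,2,4)$ for $k=1$, and $(4,4,4)$ for both $k=2$ and $k=3$. By \eqref{eq:basis} and \eqref{eq:tau}, the last two covers have $(\mu,\tau)=(22,21)$ and $(22,22)$. The flop with $k=3$ is isomorphic to the weighted homogeneous one,
\[
\bigl\{x^2-y^2=z^3-zt^8\bigr\}\big/\tfrac14(1,3,2,1).
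\]

\end{document}
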